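\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\Gn}{{\mathfrak n}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Rees numbers and Dilworth numbers in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the colength of a general element in an Artinian local ring of
embedding dimension $n$ is at most $15\sqrt n$ times the largest number of
generators of an ideal. The order $\sqrt n$ is optimal in every positive
characteristic. In residue characteristic zero the factor can be replaced
by $2$.
\end{abstract}

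\maketitle

\section{Introduction}

The Dilworth number and the Rees number were introduced by Watanabe
\cite{W1,W2}. For a module $M$ of finite length over a local ring $(R,\Gm)$
with infinite residue field they are
\[
d(M)=\max\{\mu(N)\mid N\subset M\},\qquad
r(M)=\min\{l(M/zM)\mid z\in\Gm\},
\]
where $\mu$ is the minimal number of generators and $l$ is the length.
The theory of $\Gm$-full ideals rests on the inequality $d(M)\le r(M)$.
It shows that $\Gm$-full ideals have the Rees property, and that the weak
Lefschetz property implies the Sperner property \cite{W1,Book}. The
$t$-sequence, which Harima and Watanabe \cite{HW} used to identify completely
$\Gm$-full ideals with componentwise linear ideals, is a sequence of Rees
numbers.

One would like to reverse the inequality, and so to read off the size of a
general hyperplane section from the lattice of submodules. Watanabe \cite{W1}
proved that the Rees property implies $\Gm$-fullness in regular local rings
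of dimension two. The same question in higher dimension
\cite[Question 2.56]{Book} was answered negatively by Migliore,
Mir\'o-Roig, Murai, Nagel and Watanabe \cite{MMMNW}; see also \cite{I,A} for
comparisons of the two numbers. To our knowledge, no general bound for
$r(M)/d(M)$ appears in the literature. We give one which holds over every
local ring, including those of mixed characteristic, and whose order of
growth in the embedding dimension is exact in each residue characteristic.

\begin{theorem}\label{main}
Let $(R,\Gm,K)$ be a Noetherian local ring of embedding dimension $n\ge1$
with $K$ infinite, and let $M\ne0$ be an $R$-module of finite length.
\begin{enumerate}
\item[(1)] If $K$ has characteristic $p>0$, then
\[
d(M)\le r(M)\le 15\min\{\sqrt n,\ 7+2\log_p d(M)\}\,d(M).
\]
\item[(2)] If $K$ has characteristic zero, or if it has characteristic $p$
and $\Gm^{p-1}M=0$, then
\[
d(M)\le r(M)\le 2\,d(M).
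\]
\item[(3)] If $K$ has characteristic $p>0$, then the rings
$A_n=K[X_1,\ldots,X_n]/(X_1^p,\ldots,X_n^p)$ satisfy
\[
\lim_{n\to\infty}\frac{r(A_n)}{\sqrt n\,d(A_n)}
=\sqrt{\frac\pi6\Bigl(1-\frac1{p^2}\Bigr)}.
\]
\end{enumerate}
The upper bounds in {\rm(1)} and {\rm(2)} hold for $l(M/zM)$, where $z$ is a
general element of $\Gm$.
\end{theorem}

The main point is (1). Over a field of characteristic zero, differentiating
the Jordan type of a general linear form $z$ shows that $\Gm$ kills the
central simple modules of $z$ in the sense of \cite{HW2}, and this leads to
(2). In characteristic $p$ the derivative gives nothing for Jordan blocks of
length divisible by $p$. We differentiate all the Frobenius powers $z^q$
instead. This produces subquotients killed by $q$-th powers, and we arrange
those for all $q$ into six direct sums. We then apply a sharp inequality of
independent interest: among the modules over a monomial complete
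intersection, the ratio $d/l$ is smallest for the free ones
(Theorem~\ref{density}).

Section 2 fixes the notation and recalls the theorem on noncommutative rank.
In Section 3 we use that theorem to pass to graded modules over a field, and
obtain a min--max formula for $d(M)$. Section 4 contains the inequality just
mentioned, and Section 5 the construction of the subquotients.
Theorem~\ref{main} is proved in Section 6. Section 7 applies it to
$\Gm$-full ideals, $t$-sequences, monomial algebras and Jordan types.

\section{Notation and definitions}

In what follows $(R,\Gm,K)$ is a Noetherian local ring with $K$ infinite, and
$x_1,\ldots,x_n$ generate $\Gm$. A property holds for a \emph{general element}
$\sum a_ix_i$ if it holds whenever the residues of the $a_i$ lie in some
nonempty Zariski open subset of $K^n$. We put $S=K[X_1,\ldots,X_n]$ and
$\Gn=(X_1,\ldots,X_n)$. Every $S$-module of finite length considered below is
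killed by a power of $\Gn$, and is regarded as a module over $S_{\Gn}$.
We write $M^s$ for the direct sum of $s$ copies of a module $M$.

\begin{definition}[\cite{W1,MMMNW}]
An ideal $I$ is \emph{$\Gm$-full} if $\Gm I:z=I$ for some $z\in\Gm$. It has
the \emph{Rees property} if $\mu(J)\le\mu(I)$ for all ideals $J\supset I$.
\end{definition}

\begin{lemma}\label{basic}
Let $M$ be an $R$-module of finite length.
\begin{enumerate}
\item[(1)] $d(Q)\le d(M)$ for every subquotient $Q$ of $M$.
\item[(2)] $d(M)\le d(M')+d(M/M')$ for $M'\subset M$, with equality if $M'$
is a direct summand.
\item[(3)] $s\,d(M)\le l(M^s/ZM^s)$ for every $s\times s$ matrix $Z$ with
entries in $\Gm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every submodule of $Q$ is a quotient of a submodule of $M$, whence (1).
For (2) use $\mu(N)\le\mu(N\cap M')+\mu(N/(N\cap M'))$ and the additivity of
$\mu$ on direct sums. The kernel and the cokernel of an endomorphism of a
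module of finite length have the same length. So for $N\subset M$ we have
\[
s\,\mu(N)\le l(N^s/ZN^s)=l(0:_{N^s}Z)\le l(0:_{M^s}Z)=l(M^s/ZM^s).\qedhere
\]
\end{proof}

The \emph{width} of a finite poset is the largest size of an antichain. The
next lemma is the usual link between Dilworth numbers and widths
(cf.\ \cite{W2,Book}).

\begin{lemma}\label{width}
Let $M$ be a $\mathbb Z^n$-graded $S$-module of finite length with
$\dim_KM_\alpha\le1$ for all $\alpha$. Order the set
$P=\{\alpha\mid M_\alpha\ne0\}$ by putting $\alpha\preceq\beta$ if
$\beta-\alpha\in\mathbb N^n$ and $X^{\beta-\alpha}M_\alpha\ne0$. Then $d(M)$
is the width of $P$.
\end{lemma}

\begin{proof}
The minimal generating sets of graded submodules correspond to the antichains
of $P$. For an arbitrary submodule $N$, the lexicographically leading
components of its elements span a graded submodule $N^*$. Elements of $N$
whose leading components generate $N^*$ generate $N$. Hence
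$\mu(N)\le\mu(N^*)$.
\end{proof}

For positive integers $a_1,\ldots,a_n$, let $w(a_1,\ldots,a_n)$ be the largest
value of the Hilbert function of $S/(X_1^{a_1},\ldots,X_n^{a_n})$. By
\cite{BTK} it is the width of the corresponding product of chains. So it is
the Dilworth number of this ring, in every characteristic.

We shall use the following theorem on the noncommutative rank.

\begin{theorem}[\cite{FR,IQS}]\label{ncrank}
Let $\varphi_1,\ldots,\varphi_n:V\to W$ be linear maps between finite
dimensional $K$-vector spaces, and put
\[
\rho=\min_{U\subset V}\Bigl(\dim V-\dim U+\dim\sum_i\varphi_i(U)\Bigr).
\]
There are an integer $s\ge1$ and $s\times s$ matrices $Y_1,\ldots,Y_n$ over
$K$ such that $\sum\varphi_i\otimes Y_i$ has rank $s\rho$.
\end{theorem}

The rank can never exceed $s\rho$. Hence the conclusion remains true for
every multiple of $s$ and for general matrices $Y_i$ of that size.

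\section{Reduction to graded modules}

Passing to an associated graded module may increase the Dilworth number. In
this section we show that a suitable filtration preserves it. A filtration
$(F^j)_{j\in\mathbb Z}$ of $M$ by submodules is called \emph{admissible} if it
is decreasing, $F^j=M$ for $j\ll0$, $F^j=0$ for $j\gg0$, and
$\Gm F^j\subset F^{j+1}$ for all $j$. Then $G=\bigoplus F^j/F^{j+1}$ is a
graded $S$-module, with $X_i$ induced by $x_i$. Let $L$ be an $s\times s$
matrix of linear forms of $S$, and lift it to a matrix $Z$ whose entries are
linear combinations of the $x_i$. The initial forms of elements of $ZM^s$
include $LG^s$, so
\begin{equation}\label{lift}
l(M^s/ZM^s)\le\dim_KG^s/LG^s.
\end{equation}

\begin{theorem}\label{reduction}
Let $M$ be an $R$-module of finite length.
\begin{enumerate}
\item[(1)] $M$ has an admissible filtration whose associated graded module $G$
satisfies $d(G\otimes_KK')=d(M)$ for every extension field $K'$ of $K$.
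\item[(2)] $d(M)=\min\frac1s\,l(M^s/ZM^s)$, where $s\ge1$ and $Z$ runs over
the $s\times s$ matrices with entries in $\Gm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=d(M)$ and choose $N\subset M$ with $\mu(N)=d$. For $j\ge0$ set
$F^j=\Gm^jN$ and $F^{-j}=N:_M\Gm^j$. This filtration is admissible, and
$\dim G_0=d$. Moreover $G_{j+1}=S_1G_j$ for $j\ge0$, and no nonzero element of
$G_j$ is killed by $S_1$ when $j\le-2$.

Let $U=N'/N$ be a subspace of $G_{-1}$. Then $S_1U=\Gm N'/\Gm N$, so
\[
d+\dim U-\dim S_1U=\mu(N')\le d.
\]
Thus the number $\rho$ of Theorem~\ref{ncrank} for the maps
$X_i:G_{-1}\to G_0$ is $\dim G_{-1}$. Next let $U=N'/\Gm N$ be a subspace of
$G_0$. Then $S_1U=\Gm N'/\Gm^2N$, so
\[
\dim U+\dim G_1-\dim S_1U=\mu(N')\le\dim G_0.
\]
Thus $\rho=\dim G_1$ for the maps $X_i:G_0\to G_1$. It follows that, for
suitable $s$ and general $Y_i$, the matrix $L=\sum X_iY_i$ is injective on
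$G_{-1}^s$ and maps $G_0^s$ onto $G_1^s$.

Since $L$ is $S$-linear, it maps $G_j^s$ onto $G_{j+1}^s$ for all $j\ge0$.
Its kernel is a graded submodule, and a nonzero element of degree at most
$-2$ has a nonzero multiple of degree $-1$. So $L$ is injective on $G_j^s$ for
all $j<0$. Consequently
\[
\dim G^s/LG^s=s\sum_{j\le0}(\dim G_j-\dim G_{j-1})=sd.
\]
Now (2) follows from (\ref{lift}) and Lemma~\ref{basic} (3). The same lemma
gives $d(G\otimes_KK')\le d$. The opposite inequality holds because the
submodule generated by $G_0\otimes_KK'$ needs $d$ generators.
\end{proof}

When $R$ contains a field, (2) is just Theorem~\ref{ncrank} applied to the
action of the $x_i$ on $M$. The filtration is what allows us to include mixed
characteristic.

\section{A lower bound for the Dilworth number}

Our aim here is the following inequality.

\begin{theorem}\label{density}
Let $M$ be an $R$-module of finite length with $x_i^{a_i}M=0$ for
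$i=1,\ldots,n$, where $a_i\ge1$. Then
\[
d(M)\ge\frac{w(a_1,\ldots,a_n)}{a_1\cdots a_n}\,l(M).
\]
Equality holds for free modules over $S/(X_1^{a_1},\ldots,X_n^{a_n})$.
\end{theorem}

\begin{proof}
By Theorem~\ref{reduction} (1) we may assume that $M$ is an $S$-module and
that $K$ is algebraically closed. Introduce new variables $T_1,\ldots,T_n$,
and put
\[
C=S[T_1,\ldots,T_n]/(T_1^{a_1}-X_1^{a_1},\ldots,T_n^{a_n}-X_n^{a_n}),
\qquad H=M\otimes_SC.
\]
We regard $H$ as a module over $K[T_1,\ldots,T_n]$ and estimate $d(H)$ in two
ways.

Since $X_i^{a_i}M=0$, the module $H$ is free of rank $l(M)$ over the ring
$K[T_1,\ldots,T_n]/(T_1^{a_1},\ldots,T_n^{a_n})$. Hence
$d(H)=w(a_1,\ldots,a_n)\,l(M)$.

On the other hand $T_i^{a_i}-X_i^{a_i}$ is a product of $a_i$ factors
$T_i-\zeta X_i$ with $\zeta\in K\setminus\{0\}$, possibly repeated. The partial
products filter $S[T_i]/(T_i^{a_i}-X_i^{a_i})$. Taking the tensor product
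over $S$, we obtain a chain of ideals of $C$ with $a_1\cdots a_n$ successive
quotients, each of the form
\[
S[T_1,\ldots,T_n]/(T_1-\zeta_1X_1,\ldots,T_n-\zeta_nX_n),\qquad\zeta_i\ne0.
\]
These quotients are free over $S$. So $H$ has a filtration with
$a_1\cdots a_n$ successive quotients, each a copy of $M$ on which $T_i$ acts
as $\zeta_iX_i$. Such a copy has Dilworth number $d(M)$. By
Lemma~\ref{basic} (2) we get $d(H)\le a_1\cdots a_n\,d(M)$, as required. The
last assertion follows from the definition of $w$ and \cite{BTK}.
\end{proof}

\begin{remark}
The proof is modelled on the classical fact that the tensor product of a
module over a finite group with the regular representation is free. By
Lemma~\ref{width}, the theorem implies that an order-convex subset $P$ of a
product of chains of sizes $a_1,\ldots,a_n$ has width at least
$|P|\,w(a_1,\ldots,a_n)/(a_1\cdots a_n)$. For $a_1=\cdots=a_n=2$ this is a
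conjecture of Daykin and Frankl \cite{DF}. We understand that the conjecture
has recently been confirmed, and we claim no priority for the statement about
sets. What we need is the statement for modules that carry no multigrading.
\end{remark}

\begin{corollary}\label{qbound}
Let $Q\ne0$ be an $S$-module of finite length killed by
$X_1^q,\ldots,X_n^q$. Then
\begin{enumerate}
\item[(1)] $l(Q)\le q\sqrt n\,d(Q)$, and
\item[(2)] $l(Q)\le q\,(7+2\log_qd(Q))\,d(Q)$ if $q\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Put $\delta=w(q,\ldots,q)/q^n$. Consider the sum of $n+1$ independent
random variables, of which $n$ are uniform on $\{0,\ldots,q-1\}$ and one is
uniform on $[0,1]$. Its density is at most $\delta$, and its variance is
$(n(q^2-1)+1)/12\le nq^2/12$. A density bounded by $\delta$ has variance at
least $1/(12\delta^2)$, the value for a uniform distribution on an interval.
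Hence $1/\delta\le q\sqrt n$, and Theorem~\ref{density} applies.

(2) Let $h$ be the largest integer with $\Gn^hQ\ne0$, and put $u=h/(q-1)$ and
$d=d(Q)$. The $\Gn$-adic filtration gives
\begin{equation}\label{loewy}
l(Q)\le(h+1)d\le q\max\{u,1\}\,d.
\end{equation}
Choose $v\in Q$ with $\Gn^hv\ne0$. Let $X^a$ be the lexicographically largest
monomial of degree $h$ with $X^av\ne0$. The elements $X^bv$, with $X^b$
dividing $X^a$, are linearly independent. Indeed, in a nontrivial relation let
$X^b$ be the lexicographically smallest term of least degree. Multiplication
by $X^{a-b}$ kills all other terms, which contradicts $X^av\ne0$. As
$0\le a_i\le q-1$, convexity gives $a_i+1\ge q^{a_i/(q-1)}$. Therefore
$l(Q)\ge\prod(a_i+1)\ge q^u$.

If $u\ge7$, then $u\le q^{(u-1)/2}$, and (\ref{loewy}) yields
$q^{(u-1)/2}\le d$. So $u\le7+2\log_qd$ in all cases, and we conclude by
(\ref{loewy}).
\end{proof}

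\section{Subquotients defined by a general linear form}

In this section $M$ is an $S$-module of finite length. We fix a linear form
$z$ such that, for every $j$, the rank of $z^j$ on $M$ is the largest among
the $j$-th powers of linear forms. A general linear form has this property.

Choose a Jordan basis of $M$ for $z$. There are $l(M/zM)$ Jordan blocks. In a
block $g,zg,\ldots,z^{t-1}g$ of length $t$, we give the vector $z^\alpha g$
the \emph{label} $(\alpha,\beta)$, where $\beta=t-1-\alpha$. For $a,b\ge0$ the
submodule
\[
M(a,b)=z^aM\cap(0:_Mz^b)
\]
is spanned by the basis vectors whose labels satisfy $\alpha\ge a$ and
$\beta<b$.

\begin{definition}
Let $\Pi=[a,a')\times[b,b')$ be a nonempty rectangle in $\mathbb N^2$. We set
\[
U(\Pi)=M(a,b'),\qquad U^-(\Pi)=M(a',b')+M(a,b),\qquad
Q(\Pi)=U(\Pi)/U^-(\Pi).
\]
For a second rectangle $\Pi_1=[a_1,a_1')\times[b_1,b_1')$ we write
$\Pi<\Pi_1$ if $a'\le a_1$ and $b'\le b_1$.
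\end{definition}

The basis vectors with labels in $\Pi$ give a basis of the $S$-module
$Q(\Pi)$. For a single point $\Pi$, the module $Q(\Pi)$ is one of the central
simple modules of \cite{HW2}.

\begin{lemma}\label{parallel}
\begin{enumerate}
\item[(1)] If $\Pi'\subset\Pi$, then $Q(\Pi')$ is a subquotient of $Q(\Pi)$.
\item[(2)] If $\Pi_1<\Pi_2<\cdots<\Pi_s$, then $\bigoplus Q(\Pi_i)$ is a
subquotient of $M$. In particular $\sum d(Q(\Pi_i))\le d(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the submodules involved are spanned by basis vectors. Comparing labels,
we find $U(\Pi')\subset U(\Pi)$ and $U(\Pi')\cap U^-(\Pi)\subset U^-(\Pi')$,
which proves (1). For (2) consider the natural surjection
\[
\bigoplus_iQ(\Pi_i)\longrightarrow\sum_iU(\Pi_i)\Big/\sum_iU^-(\Pi_i).
\]
A basis vector with label in $\Pi_i$ does not belong to $U^-(\Pi_i)$. Nor does
it belong to $U(\Pi_j)$ for $j\ne i$: its first coordinate is too small if
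$j>i$, and its second coordinate is too large if $j<i$. So the map is
injective. The last assertion follows from Lemma~\ref{basic}.
\end{proof}

The generality of $z$ enters through the following observation, which goes
back to Flanders \cite{F}.

\begin{lemma}\label{derivative}
Let $f(\tau)=f_0+\tau f_1+\tau^2f_2+\cdots$ be a polynomial with coefficients
in $\operatorname{End}_K(M)$. If $\rank f(\tau)\le\rank f_0$ for infinitely
many $\tau\in K$, then $f_1(\ker f_0)\subset\operatorname{im}f_0$.
\end{lemma}

\begin{proof}
Suppose that $f_0v=0$ and $f_1v\notin\operatorname{im}f_0$. Let
$f_0v_1,\ldots,f_0v_\rho$ be a basis of $\operatorname{im}f_0$. The polynomial
vectors $f(\tau)v_1,\ldots,f(\tau)v_\rho,\tau^{-1}f(\tau)v$ are independent at
$\tau=0$, hence for all but finitely many $\tau$. This contradicts the
assumption.
\end{proof}

Let $q=1$ if $K$ has characteristic zero, and let $q=p^e$ with $e\ge0$ if $K$
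has characteristic $p$. For $j\ge1$ put $a=\lfloor j/2\rfloor$ and
$b=\lfloor(j-1)/2\rfloor$, so that $a+b+1=j$. Define the square
\[
\Sigma(q,j)=[aq,(a+1)q)\times[bq,(b+1)q).
\]
Note that $\Sigma(q,j)<\Sigma(q,j+2)$.

\begin{lemma}\label{killed}
If $j\ne0$ in $K$, then $Q(\Sigma(q,j))$ is killed by $X_1^q,\ldots,X_n^q$.
\end{lemma}

\begin{proof}
Put $y=z^q$ and $x=X_i^q$. For $\lambda\in K$ we have
$(z+\lambda X_i)^{qj}=(y+\lambda^qx)^j$, and the rank of this map is at most
that of $y^j$. Since $\lambda^q$ takes infinitely many values and $j\ne0$ in
$K$, Lemma~\ref{derivative} gives
\[
xy^{j-1}(0:_My^j)\subset y^jM.
\]
An element of $U(\Sigma(q,j))=y^aM\cap(0:_My^{b+1})$ has the form $y^av$ with
$y^jv=0$. Write $xy^{j-1}v=y^jv'$. Then $y^{j+1}v'=xy^jv=0$, and so
\[
y^{a+1}v'\in y^{a+1}M\cap(0:_My^{b+1}),\qquad
xy^av-y^{a+1}v'\in y^aM\cap(0:_My^b).
\]
Adding these, we see that $xy^av\in U^-(\Sigma(q,j))$.
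\end{proof}

\section{Proof of Main Theorem~\ref{main}}

We first treat modules over the polynomial ring.

\begin{proposition}\label{polynomial}
Let $M\ne0$ be an $S$-module of finite length, and let $z$ be a general linear
form.
\begin{enumerate}
\item[(1)] If $K$ has characteristic zero, or characteristic $p$ with
$\Gn^{p-1}M=0$, then $l(M/zM)\le2d(M)$.
\item[(2)] If $K$ has characteristic $p>0$, then
$l(M/zM)\le\frac{72}{5}\,\gamma\,d(M)$, where
$\gamma=\min\{\sqrt n,\ 7+2\log_pd(M)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The square $\Sigma(1,j)$ is a single point, and $l(Q(\Sigma(1,j)))$ is the
number of Jordan blocks of length $j$. By assumption every length that occurs
is nonzero in $K$. So $Q(\Sigma(1,j))$ is killed by $\Gn$ by
Lemma~\ref{killed}, and its length equals its Dilworth number. Apply
Lemma~\ref{parallel} (2) once to the odd $j$ and once to the even $j$. We find
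that there are at most $2d(M)$ blocks.

(2) For $q=p^e$ and $1\le j\le p-1$, define
\[
\Pi(q,j)=\{(\alpha,\beta)\in\Sigma(q,j)\mid
\alpha,\beta\ge\lfloor q/8\rfloor\},\qquad Q_{q,j}=Q(\Pi(q,j)).
\]
Only finitely many of these modules are nonzero. By Lemmas~\ref{parallel} (1)
and~\ref{killed}, $Q_{q,j}$ is killed by $X_1^q,\ldots,X_n^q$. As
$d(Q_{q,j})\le d(M)$, Corollary~\ref{qbound} gives
\begin{equation}\label{one}
l(Q_{q,j})\le q\,\gamma\,d(Q_{q,j}).
\end{equation}
For $q=1$ this holds simply because $Q_{1,j}$ is killed by $\Gn$.

Next we prove that
\begin{equation}\label{two}
\sum_{q,j}d(Q_{q,j})\le6\,d(M).
\end{equation}
Divide the pairs $(p^e,j)$ into six classes according to $e$ modulo $3$ and
$j$ modulo $2$. For a fixed $q$ we have $\Pi(q,j)<\Pi(q,j+2)$. Both
coordinates of a point of $\Pi(q,j)$ are less than $\lceil p/2\rceil q$. If
$q'\ge p^3q$, then both coordinates of a point of $\Pi(q',j')$ are at least
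$\lfloor p^3q/8\rfloor$. Since $p^3/8\ge\lceil p/2\rceil$, it follows that
$\Pi(q,j)<\Pi(q',j')$. Thus the rectangles in each class form a chain, and
(\ref{two}) follows from Lemma~\ref{parallel} (2).

Finally we prove that
\begin{equation}\label{three}
\sum_{q,j}\frac{l(Q_{q,j})}{q}\ge\frac5{12}\,l(M/zM).
\end{equation}
Take a Jordan block of $z$ of length $t$, and let $q$ be the power of $p$ such
that
\[
\tfrac23q\le t<\tfrac23pq.
\]
Under the action of $y=z^q$ this block splits into $\min\{t,q\}$ Jordan
blocks. They have length at most $p$, and exactly $\max\{0,t-(p-1)q\}$ of them
have length $p$. Hence the number of those of length at most $p-1$ is
\[
\min\{t,\ q,\ pq-t\}\ge\tfrac23q.
\]
A vector with label $(\alpha,\beta)$ for $z$ has label
$(\lfloor\alpha/q\rfloor,\lfloor\beta/q\rfloor)$ for $y$. So a block of $y$ of
length $j$ contains a vector whose label for $z$ lies in $\Sigma(q,j)$. In our
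block of $z$, at most $2\lfloor q/8\rfloor\le q/4$ vectors have a label with a
coordinate less than $\lfloor q/8\rfloor$. Therefore at least
$2q/3-q/4=5q/12$ of its vectors have labels in $\bigcup_j\Pi(q,j)$. Each block
thus contributes at least $5/12$ to the left side of (\ref{three}), which
proves that inequality.

Combining (\ref{one}), (\ref{two}) and (\ref{three}), we obtain
$\frac5{12}\,l(M/zM)\le6\gamma\,d(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $d(M)\le r(M)$ is Lemma~\ref{basic} (3) with $s=1$. Take
minimal generators $x_1,\ldots,x_n$ of $\Gm$, and let $G$ be the graded
$S$-module of Theorem~\ref{reduction}. Then $d(G)=d(M)$, and $\Gm^{p-1}M=0$
implies $\Gn^{p-1}G=0$. Let $z$ be a general element of $\Gm$ and $z^*$ the
corresponding linear form of $S$. By (\ref{lift}) we have
$l(M/zM)\le l(G/z^*G)$. So (1) and (2) follow from
Proposition~\ref{polynomial}.

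For (3), note that $z^p=0$ for every $z$ in the maximal ideal of $A_n$. Hence
$l(A_n/zA_n)\ge p^{n-1}$, with equality for $z=X_1$, and $r(A_n)=p^{n-1}$. On
the other hand $d(A_n)=w(p,\ldots,p)$. The uniform distribution on
$\{0,\ldots,p-1\}$ has variance $(p^2-1)/12$, so the local central limit
theorem gives
\[
w(p,\ldots,p)\sim\frac{p^n}{\sqrt{\pi n(p^2-1)/6}}\qquad(n\to\infty).
\]
This proves (3).
\end{proof}

\begin{remark}
The constant $2$ in Theorem~\ref{main} (2) cannot be replaced by a number less
than $3/2$. Let $n=2m+1$ with $m\ge1$, and put
$M=\bigwedge^mS_1\oplus\bigwedge^{m+1}S_1$. Let $S_1$ act by exterior
multiplication on the first summand and by zero on the second. By
Lemma~\ref{width} and Sperner's theorem, $d(M)=\binom nm$. Every nonzero
linear form has rank $\binom{2m}m$ on $M$, so
\[
\frac{r(M)}{d(M)}=\frac{3m+1}{2m+1}.
\]
To obtain rings, take the trivial extension $A=(S/\Gn^2)\ltimes M^t$. Then
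$r(A)\ge t\,r(M)$ and $d(A)\le t\,d(M)+n+1$, and we let $t$ tend to infinity.

We have not determined the best constant between $3/2$ and $2$. In
characteristic $p$, the rings $A_n$ show that a bound for $r/d$ independent of
$n$ must grow at least like $\sqrt{\log_pd}$. We do not know whether the term
$\log_pd(M)$ in Theorem~\ref{main} (1) can be lowered to this order.
\end{remark}

\section{$\Gm$-full ideals and general hyperplane sections}

Put $c_n=2$ if $K$ has characteristic zero, and $c_n=15\sqrt n$ otherwise.
For an $\Gm$-primary ideal $I$, let $\Psi(I)$ be the maximum of $\mu(J)$ over
the ideals $J\supset I$. The first inequality in the next corollary is due to
Watanabe \cite{W1}, and the second is its converse. The second part describes
the Rees property exactly.

\begin{corollary}
Let $I$ be an $\Gm$-primary ideal of $R$, $z$ a general element of $\Gm$, and
$\overline I$ the image of $I$ in $R/zR$.
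\begin{enumerate}
\item[(1)] $\Psi(I)\le\mu(\overline I)+l(R/(I+zR))\le c_n\Psi(I)$. In
particular, if $I$ has the Rees property, then
$l((\Gm I:z)/I)\le(c_n-1)\mu(I)$.
\item[(2)] $I$ has the Rees property if and only if
$(\Gm I)^{\oplus s}:Z=I^{\oplus s}$ for some $s\ge1$ and some $s\times s$
matrix $Z$ with entries in $\Gm$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $M=R/\Gm I$. For $J\supset\Gm I$ we have
$\mu(J/\Gm I)=l(J/(\Gm J+\Gm I))\le\mu(J+I)$, with equality if $J\supset I$.
Hence $d(M)=\Psi(I)$. Also
\[
l(M/zM)=\mu(\overline I)+l(R/(I+zR)),\qquad
l(0:_Mz)=\mu(I)+l((\Gm I:z)/I),
\]
and these two lengths are equal. So (1) follows from Theorem~\ref{main}. The
kernel of any matrix $Z$ on $M^s$ contains $(I/\Gm I)^{\oplus s}$, which has
length $s\,\mu(I)$. By Theorem~\ref{reduction} (2), the kernel equals this
submodule for some $s$ and $Z$ exactly when $d(M)=\mu(I)$.
\end{proof}

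For a graded ideal $I$ of $S$, the \emph{$t$-value} $t(I)$ of \cite{HW} is the
length of $(I:z)/I$ for a general linear form $z$. The $t$-sequence of $I$
consists of the $t$-values of its successive general hyperplane sections. Up
to the factor $c_n$, the $t$-value has a description in which no linear form
appears.

\begin{corollary}
Let $I$ be a graded ideal of $S$. Let $\delta(I)$ be the maximum of $\mu(J/I)$
over the ideals $I\subset J\subset I:\Gn^\infty$. Then
$\delta(I)\le t(I)\le c_n\delta(I)$.
\end{corollary}

\begin{proof}
Put $H=(I:\Gn^\infty)/I$, so that $\delta(I)=d(H)$. A general linear form $z$
is a non-zero divisor modulo $I:\Gn^\infty$. Hence
$t(I)=l(0:_Hz)=l(H/zH)$, and we apply Theorem~\ref{main}.
\end{proof}

The next corollary bounds the effect of the characteristic on the failure of
the weak Lefschetz property for monomial algebras. The bound depends neither
on $p$ nor on the degrees of the generators.

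\begin{corollary}
Let $I\subset\mathbb Z[X_1,\ldots,X_n]$ be a proper ideal generated by
monomials and containing a power of each variable. Put
$A_K=K[X_1,\ldots,X_n]/(I)$. Then $r(A_K)\le15\sqrt n\;r(A_{\mathbb Q})$ for
every infinite field $K$.
\end{corollary}

\begin{proof}
By Lemma~\ref{width} we have $d(A_K)=d(A_{\mathbb Q})\le r(A_{\mathbb Q})$.
Now use Theorem~\ref{main}.
\end{proof}

Finally, the comparison extends to all powers of a general element, and hence
to its whole Jordan type. For $j\ge1$ put
\[
d_j(M)=\max\sum_{i=1}^jl\bigl(N_i/(\Gm N_i+N_{i-1})\bigr),
\]
where the maximum is over the chains $0=N_0\subset N_1\subset\cdots\subset N_j$
of submodules of $M$. This is the analogue for modules of the largest size of
a union of $j$ antichains.

\begin{corollary}
Let $M$ be an $R$-module of finite length and $z$ a general element of $\Gm$.
Then $d_j(M)\le l(M/z^jM)\le c_{n+1}\,d_j(M)$ for all $j\ge1$.
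\end{corollary}

\begin{proof}
For large $j$ both $d_j(M)$ and $l(M/z^jM)$ equal $l(M)$, so we may fix $j$.
Consider $M'=M[T]/T^jM[T]$ as a module over $R[[T]]$. Its $T$-graded
submodules are the sums $\bigoplus_{i=1}^jN_iT^{i-1}$ for chains as above. The
sum in the definition of $d_j(M)$ is the number of generators of this
submodule. Taking terms of lowest order in $T$, as in Lemma~\ref{width}, we
get $d(M')=d_j(M)$. A general element of the maximal ideal of $R[[T]]$ has the
form $z+uT$ with $u$ a unit and $z$ general in $\Gm$. Since
$M'/(z+uT)M'\cong M/z^jM$, the assertion follows from Theorem~\ref{main}.
\end{proof}

\end{document}
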